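# Configuration-space Feynman amplitudes realize all periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ceyhan and Marcolli attached mixed Tate periods, over an undetermined subfield of $\mathbb C$, to massless Feynman graphs in configuration space, after replacing the integrand by a cohomologous form. We determine the periods of the Feynman integrals themselves. In every even dimension $d\ge4$, the values of their discontinuities at $\mathbb Q(i)$-rational points span exactly the Kontsevich–Zagier ring with $\pi$ inverted. Convergent graphs suffice, and for $d=4$ convergent one-particle irreducible $\phi^4$ graphs suffice. The same holds for periods depending on parameters.

## 1. Introduction

Fix an even dimension $d=2\lambda+2\ge4$. Put
$$m=\lambda-1,\qquad K=\mathbb Q(i),\qquad \Lambda=K[\pi,\pi^{-1}],\qquad Q(x)=\sum_\mu x_\mu^2,\qquad G=Q^{-\lambda}.$$
Let $\mathcal P$ be the ring of periods [KZ] with $\pi$ inverted.

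A graph $\Gamma$ has internal and external vertices. Its amplitude is the following function of the positions $p$ of the external vertices:
$$I_\Gamma(p)=\int\prod_{\text{edges }uv}G(x_u-x_v)\prod_{v\text{ internal}}\frac{d^dx_v}{\pi^{d/2}} .$$
A configuration $p$ is *Euclidean* if its points are real and distinct. The graph is *convergent* if the integral converges for all Euclidean $p$.

A *leg* is an edge ending in a univalent external vertex. A *$\phi^4$ graph* has four-valent internal vertices and univalent external vertices. It is *1PI* if it is connected and every edge other than a leg lies on a cycle.

### Previous results

For $d=2D$, the integral $I_\Gamma$ is, up to normalization, the "complex case" of Ceyhan and Marcolli. Their main result [CM, Cor. 6.6] states that a renormalized version of it is a period of a mixed Tate motive over the field of definition of an auxiliary logarithmic form. That field is left undetermined [CM, Rem. 6.7]. Marcolli and Ni [MN] gave a momentum-space version.

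The auxiliary form is chosen using only the cohomology class of the integrand. But the integrand is pulled back from a top-degree form on a connected noncompact manifold, so it is exact. The construction therefore does not tell us which periods $I_\Gamma$ itself has. The best results I know on that question are these.

* **Upper bound.** Laurent coefficients of regularized Feynman integrals at rational Euclidean kinematics are periods (Belkale–Brosnan [BB2], Bogner–Weinzierl [BW]).
* **Universality of varieties.** Graph hypersurfaces generate a localization of the Grothendieck ring of varieties (Belkale–Brosnan [BB1]). This uses arbitrary graphs and does not concern the integrals.
* **Non-Tate examples.** A K3 surface occurs in $\phi^4$ theory (Brown–Schnetz [BS], Brown–Doryn [BD]). Calabi–Yau varieties occur in residues of the traintrack integrals [B+].
* **Lower bound.** Every single-valued multiple zeta value is a rational combination of Feynman periods, with numerators allowed and without kinematics (Portner [P]).

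### Results

For a function $F$ that is real analytic on Euclidean configurations, let $\mathcal B(F)$ be the smallest set of holomorphic germs that contains the Euclidean germs of $F$ and is closed under analytic continuation and $\Lambda$-linear combinations. We call its elements *discontinuities* of $F$, and write $\mathcal B(\Gamma)=\mathcal B(I_\Gamma)$. Thus a discontinuity is a $\Lambda$-combination of branches, taken at a point where the combination is holomorphic.

A *box* in $\mathbb C^n$ is a product of $n$ oriented segments with endpoints in $K$. A *period germ* at $\tau_0\in\mathbb C^k$ is a $\Lambda$-combination of germs
$$\tau\mapsto\int_\sigma R(s,\tau)\,ds,$$
where $\sigma$ is a box and $R\in K(s,\tau)$ is regular on $\sigma\times\{\tau_0\}$. By Lemmas 1 and 2, these include the integrals of such $R$ over arbitrary cycles avoiding the poles, and all constants in $\mathcal P$.

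Renormalized amplitudes are defined in §2. They include those obtained by Birkhoff factorization with modified minimal subtraction.

**Theorem A.** *Let $d\ge4$ be even.*

*(a) Every discontinuity of a convergent or renormalized amplitude is a period germ.*

*(b) Conversely, every period germ $\varphi$ at $\tau_0$ is a finite sum*
$$\varphi(\tau)=\sum_j\Phi_j(p_j(\tau)).$$
*Here $p_j$ is an affine map over $K$, and $\Phi_j\in\mathcal B(\Gamma_j)$ is a germ at $p_j(\tau_0)$, for a convergent graph $\Gamma_j$ with univalent external vertices.*

*(c) For $d=4$, all the $\Gamma_j$ can be taken to be the same convergent 1PI $\phi^4$ graph.*

The value of a period germ at an algebraic point lies in $\mathcal P$. Together with Lemma 2, Theorem A therefore gives:

**Corollary B.** *In every even dimension $d\ge4$, the finite sums of values at $K$-points of discontinuities of renormalized amplitudes form exactly the ring $\mathcal P$. The same is true for convergent graphs alone, and, for $d=4$, for convergent 1PI $\phi^4$ graphs alone.*

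**Corollary C.** *The monodromy group of any period germ is a subquotient of a finite product of monodromy groups of convergent amplitudes in dimension $d$. In particular, for every $D\ge2$, some convergent amplitude on $\mathbb C^D$ is not a period function of any variation of mixed Tate Hodge structure.*

So no renormalization that leaves convergent integrals unchanged can produce only mixed Tate functions.

The main new assertions are (b) and (c). Part (a) extends [BB2, BW] to all branches and to singular kinematics. The proof of (b) uses analytic continuation and special complex configurations with many legs. We do not claim that every period is a Euclidean value of an amplitude.

The proof of (b) has three ingredients. A light-cone discontinuity replaces integration over a vertex by integration along a null segment (§3). Every period germ can be written using a polynomial formula in which each variable occurs only twice (§4). Four-valent vertices on null lines can evaluate such a formula (§5). The idea of encoding arithmetic by incidences goes back to von Staudt and Mnëv, and also underlies [BB1].

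## 2. Period germs and the upper bound

Period germs at a point form a $\Lambda$-algebra closed under differentiation. Since $\pi=\int_0^14\,ds/(1+s^2)$, each can be written as
$$\varphi(\tau)=\pi^{-l}\int_{[0,1]^n}\frac{N(s,\tau)}{P(s,\tau)}\,ds,\tag{1}$$
where $N,P\in K[s,\tau]$ and $P$ has no zero on $[0,1]^n\times\{\tau_0\}$. We often subdivide a box into arbitrarily small boxes. A *square* means a closed square in $\mathbb C$ with corners in $K$.

**Lemma 1.** *Let $U\subset\mathbb C^n$ be open, and let $Y$ be the union of the hyperplanes $s_j=0$ and $s_j=1$. For each class in $H_n(U)$ or $H_n(U,U\cap Y)$, integration of holomorphic $n$-forms over that class is a finite sum of integrations over boxes in $U$.*

*Proof.* A compact subset of $U$ lies in a finite subcomplex, contained in $U$, of a sufficiently fine rational cubical grid in $\mathbb R^{2n}$. We can arrange that $Y$ is a subcomplex of the grid. So the class has a cubical representative. On an $n$-cell that is not a box, some coordinate $s_j$ is constant, and every holomorphic $n$-form vanishes. ∎

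**Lemma 2.** *Every element of $\mathcal P$ is a constant period germ.*

*Proof.* By Ayoub's presentation of periods [A, §2.2], every element of $\mathcal P$ is a $\Lambda$-combination of integrals $\int_{[0,1]^n}g\,ds$, where $g$ is holomorphic near the closed unit polydisc and algebraic over $\mathbb Q(s)$.

Fix $s^0$ in the cube, and let $X$ be the normalization of $\mathbb A^n_K$ in $K(s,g)$. Regular functions on $X$ are meromorphic at $s^0$ and integral over $K[s]$, hence holomorphic at $s^0$. They define a local section of $X(\mathbb C)\to\mathbb C^n$. A normal variety is analytically locally irreducible, so the image of this section is open. Thus $X\to\mathbb A^n_K$ is étale there.

Étale maps are locally standard étale. Hence $g(s)=A(s,y(s))$ near $s^0$, where $y(s)$ is a simple root of some $P\in K[s,y]$ and $A\in K(s,y)$ is regular at $(s^0,y(s^0))$. Therefore
$$g(s)=\frac1{2\pi i}\oint A\,\frac{\partial_yP}{P}\,dy$$
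near $s^0$, with the integral taken around a small square. Now subdivide the cube. ∎

**Lemma 3.** *A period germ continues along all paths in some nonempty Zariski open set, and its branches span a finite-dimensional space. Every analytic continuation of it, to any point, is a period germ.*

*Proof.* Take $\varphi$ as in (1), and put $U_\tau=\{s:P(s,\tau)\ne0\}$. Morphisms of complex varieties are topologically locally trivial over a dense Zariski open set [V, Cor. 5.1]. So the groups $H_n(U_\tau,U_\tau\cap Y)$ form a local system of finite rank over such a set $S$. A fixed compact relative cycle defines a locally constant section.

Thus $\varphi$ continues along every path in $S$, as the integral over a locally constant class. By Lemma 1, each such branch is a period germ.

Let $\psi$ be a continuation of $\varphi$ to an arbitrary point $\tau_1$. Perturbing the path into $S$ shows that the germs of $\psi$ at nearby points of $S$ are period germs. Choose $v\in K^k$ and a small square $E$ around $0$ such that $\tau_1+wv\in S$ for all $w\in\partial E$. Then
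$$\psi(\tau)=\frac1{2\pi i}\int_{\partial E}\psi(\tau+wv)\frac{dw}{w}.$$
On each sufficiently short segment of $\partial E$, the integrand is a fixed combination of box integrals for all $\tau$ near $\tau_1$. Hence $\psi$ is a period germ. ∎

### Renormalized amplitudes

Consider a graph with $n$ internal vertices and propagators $Q^{-\nu_e}$, in dimension $\delta$. Put $\omega=\sum\nu_e-n\delta/2$. Its amplitude has the parametric representation [GPS, Thm. 1.6]
$$\frac{\Gamma(\omega)}{\prod_e\Gamma(\nu_e)}\int_{\alpha_e>0,\ \alpha_1=1}\prod_e\alpha_e^{\nu_e-1}\;\mathcal U^{\omega-\delta/2}\mathcal F^{-\omega}\,d\alpha,
\qquad \mathcal F=\sum_{a<b}Q(p_a-p_b)\mathcal F_{ab}.\tag{2}$$
Here $\mathcal U$ and the $\mathcal F_{ab}$ are polynomials in $\alpha$ with nonnegative integer coefficients.

Set $\delta=d+\kappa\varepsilon$ and $\nu_e=\lambda+\kappa_e\varepsilon$, for any rational $\kappa,\kappa_e$ that regularize (2) sector by sector, as described below. As usual, scaleless integrals are zero, and the exponential containing Euler's constant is removed from the Gamma factors.

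By a *renormalized amplitude* we mean any polynomial, with coefficients in $\mathcal P$, in the external coordinates, the Laurent coefficients in $\varepsilon$ of such integrals, and their derivatives. This covers the Birkhoff recursion for the Rota–Baxter operator "polar part in $\varepsilon$". It also covers all convergent amplitudes.

**Proof of Theorem A(a).** By Lemmas 2 and 3, it suffices to treat the Laurent coefficients of (2) at Euclidean points. We follow the method of [BW]. The Gamma factors contribute rational polynomials in zeta values, which lie in $\mathcal P$.

The Newton polytope of $\mathcal U\mathcal F$ does not depend on the Euclidean point. A unimodular refinement of its normal fan splits the integral into sectors
$$\int_{[0,1]^r}\prod_jt_j^{a_j+b_j\varepsilon}\;U(t)^{\omega-\delta/2}F(t,p)^{-\omega}\,dt,$$
where $U$ and $F$ are polynomials that are positive on the closed cube. All exponents are integers at $\varepsilon=0$. The sector is regularized if $b_j\neq0$ whenever $a_j<0$.

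Integration by parts makes all $a_j\ge0$. Expansion in $\varepsilon$ then gives integrals of regular rational functions times powers of $\log t_j$, $\log U$ and $\log F$. These logarithms are removed by the identities
$$\log U=\int_0^1\frac{(U-1)\,dw}{1+w(U-1)},\qquad
\int_0^1(-\log t)^lg(t)\,dt=l!\int_{[0,1]^{l+1}}g(t_0\cdots t_l)\,dt_0\cdots dt_l .$$
The results are period germs. ∎

## 3. Localizing a vertex on a null line

### Convergence and two elementary rules

Let $e(W)$ be the number of edges with both ends in a vertex set $W$. Call a graph *sparse* if
$$\lambda\,e(W)<(\lambda+1)(|W|-1)\qquad\text{whenever }|W|\ge2.\tag{3}$$
Sparsity passes to subgraphs and is preserved by attaching legs.

By power counting [GPS, §1.1], a graph converges if (3) holds and every nonempty set $W$ of internal vertices meets more than $(\lambda+1)|W|/\lambda$ edges. Suppose a sparse graph has all internal valences at least four. Then $W$ meets at least $4|W|-e(W)$ edges, and
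$$\lambda(4|W|-e(W))>(3\lambda-1)|W|\ge(\lambda+1)|W|.$$
Hence **a sparse graph whose internal valences are at least four is convergent**.

We use two rules.

* **Product rule.** A product of discontinuities in disjoint sets of variables is a discontinuity of the disjoint union of the graphs.
* **Edge rule.** At a point where $Q(x-y)\ne0$, multiplying a discontinuity by $G(x-y)$ gives a discontinuity of the graph with an added edge between the external vertices $x,y$. The vertex $y$ may be new.

Both hold for Euclidean germs and persist under linear combination and continuation. For the edge rule, perturb paths of continuation off the hypersurface $Q(x-y)=0$.

### The localization lemma

For a holomorphic function $f(x,q)$ with $x\in\mathbb C^d$, and a polygonal path $\gamma$ in $\mathbb C$, define
$$V^\gamma f(a,b,q)=\sum_{j\ge0}\frac{(-Q(a-b)/4)^j}{j!\,(j+m)!}\int_\gamma(\theta(1-\theta))^{j+m}\,(\Delta_x^{j+m}f)(a+\theta(b-a),q)\,d\theta ,$$
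where $\Delta=\sum\partial_\mu^2$. Write $V=V^{[0,1]}$. This operator is essentially the logarithmic coefficient of Hadamard's light-cone expansion, to first order in a potential.

Suppose that $Q(a_0-b_0)=0$ and that $f$ is holomorphic near the points $(a_0+\theta(b_0-a_0),q_0)$ for $\theta\in\gamma$. The Cauchy estimate $|\Delta^kf|\le C^{k+1}(2k)!$ shows that $V^\gamma f$ is holomorphic at $(a_0,b_0,q_0)$. On the cone $Q(a-b)=0$ we have
$$V^\gamma f=\frac1{m!}\int_\gamma(\theta(1-\theta))^m(\Delta^mf)(a+\theta(b-a),q)\,d\theta .\tag{4}$$
In particular,
$$Vf(a,a,q)=\frac{m!}{(2m+1)!}\Delta^mf(a,q).\tag{5}$$

**Lemma 4.** *Let $\Gamma$ have external vertices $x$ and $q=(q_j)$. Form $\Gamma'$ by making $x$ internal and attaching to it two legs, with positions $a,b$. Assume that both graphs converge, and let $Q(a_0-b_0)=0$.*

*(i) If $f$ is holomorphic near $[a_0,b_0]\times\{q_0\}$ and its germs lie in $\mathcal B(\Gamma)$, then the germ of $Vf$ at $(a_0,b_0,q_0)$ lies in $\mathcal B(\Gamma')$.*

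*(ii) Suppose $\Gamma'$ is a star, so that $f=I_\Gamma=\prod_jG(x-q_j)$. Let $\gamma$ be a closed polygon avoiding the poles of $\theta\mapsto f(a_0+\theta(b_0-a_0),q_0)$. Then the germ of $V^\gamma f$ at $(a_0,b_0,q_0)$ lies in $\mathcal B(\Gamma')$.*

*Proof.* **Step 1: Euclidean germs.** Let $F=I_\Gamma$. It is real analytic at Euclidean points [GPS, Thm. 3.1]. Fix such a point, and translate it to the form $(0,q^*)$. We claim that
$$I_{\Gamma'}(a,b,q)=-\frac{VF(a,b,q)}{4^m\,m!^2}\log Q(a-b)+\frac{H(a,b,q)}{Q(a-b)^m},\tag{6}$$
where $H$ is holomorphic at $(0,0,q^*)$. Split the $x$-integral at $|x|=\rho$, for a small $\rho>0$.

*The outer part is holomorphic.* Write $F$ as an integral. In $x$ and in every other integration variable, substitute
$$z\mapsto z+\sum_j\chi_j(z)(q_j-q_j^*).$$
Here $\chi_j$ is smooth and compactly supported, equals $1$ near $q_j^*$, and vanishes near the other $q_l^*$ and on $|z|\le2\rho$. For real $q$ near $q^*$ this is a diffeomorphism. For complex $q$ near $q^*$ it differs from the identity by a map with small Lipschitz constant.

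So for complex $(a,b,q)$ near $(0,0,q^*)$, each quadratic denominator differs from its value at $(0,0,q^*)$ by a factor uniformly close to $1$. The transformed integrand is holomorphic in $(a,b,q)$. It is dominated by a multiple of the integrand of $\Gamma'$ at a fixed Euclidean point, which is integrable.

*The inner part.* Put $c=a+\theta(b-a)$ and $M=\theta(1-\theta)Q(a-b)$. Feynman's formula gives
$$G(x-a)G(x-b)=\frac{(2\lambda-1)!}{m!^2}\int_0^1\frac{(\theta(1-\theta))^m\,d\theta}{(Q(x-c)+M)^{2\lambda}}.\tag{7}$$
Substitute $x=y+\chi(y)c$, where $\chi$ is a cutoff supported in $|y|<\rho$ and equal to $1$ on $|y|\le\rho/2$. The region $|y|>\rho/2$ contributes a function holomorphic in $(c,M,q)$. Pizzetti's formula for spherical means turns the remaining integral into
$$\pi^{-d/2}\int_{|y|<\rho/2}\frac{F(c+y,q)\,d^dy}{(Q(y)+M)^{2\lambda}}=\int_0^{\rho^2/4}\frac{\psi(t)\,dt}{(t+M)^{2\lambda}},\qquad
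\psi(t)=\sum_{k\ge0}\frac{t^{k+\lambda}\Delta^kF(c,q)}{4^kk!\,(k+\lambda)!}.$$
For small $\rho$, the series converges on $|t|<\rho^2$.

Expand $\psi(t)=\sum_l\psi_l\,(t+M)^l$ and integrate term by term. For $l\le\lambda$, the coefficient $\psi_l$ is divisible by $M^{\lambda-l}$. So the integral equals $-\psi_{2\lambda-1}\log M$ plus $M^{-m}$ times a holomorphic function, and
$$\psi_{2\lambda-1}=\frac1{(2\lambda-1)!}\sum_{j\ge0}\frac{(-M)^j\Delta^{j+m}F(c,q)}{4^{j+m}j!\,(j+m)!}.$$
Now integrate over $\theta$ as in (7). We have $(\theta(1-\theta))^mM^{-m}=Q(a-b)^{-m}$, and $\log(\theta(1-\theta))$ is integrable. This proves (6).

Continue (6) along a small loop around $Q(a-b)=0$ and subtract. It follows that the germ of $VF$ at $(0,0,q^*)$ lies in $\mathcal B(\Gamma')$.

**Step 2: arbitrary germs.** Consider the germs $f$, at arbitrary points $(x,q)$, for which the germ of $Vf$ at $(x,x,q)$ lies in $\mathcal B(\Gamma')$. This set is closed under $\Lambda$-linear combinations. It is also closed under continuation, because continuing $f$ along $(x_t,q_t)$ continues $Vf$ along $(x_t,x_t,q_t)$. By Step 1 it contains $\mathcal B(\Gamma)$.

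**Step 3: moving $b$ along the null line.** Let $\gamma$ be a polygonal path from $0$ to $1$ with $\gamma(t)\ne0$ for $t>0$. Suppose $f$ is holomorphic along the corresponding path in the null line, with germs in $\mathcal B(\Gamma)$. Put
$$b_t=a_0+\gamma(t)(b_0-a_0),\qquad \gamma_t=\gamma|_{[0,t]}/\gamma(t).$$
For small $t$ we have $\gamma_t=[0,1]$. By Cauchy's theorem, the germs $V^{\gamma_t}f$ at $(a_0,b_t,q_0)$ form an analytic continuation of the germ from Step 2. Hence $V^\gamma f\in\mathcal B(\Gamma')$. This includes (i).

For (ii), it suffices to prove membership at a nearby point. So we may perturb $q_0$ until $\theta=0$ and $\theta=1$ are not poles. In the complement of the finitely many poles, the closed polygon is then homologous to a difference of two paths as in Step 3. ∎

## 4. Reading each variable twice

A *formula* is a rooted binary tree whose inner nodes are $+$ or $\times$ and whose leaves are variables or constants in $K$. Call a formula $f$ *paired* if $f=f_1+f_2$ and every variable of $f$ occurs exactly once in $f_1$ and exactly once in $f_2$.

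**Lemma 5.** *For every period germ $\varphi$ at $\tau_0$ there is a paired formula $f(s,\tau)$ such that $\varphi$ is a $\Lambda$-combination of integrals $\int_\sigma ds/f(s,\tau)$, where $\sigma$ is a box and $f$ has no zero on $\sigma\times\{\tau_0\}$.*

*Proof.* Start from (1). The identity
$$\frac NP=\frac1{2\pi i}\oint\frac{dw}{w^2P\,(1-wN)},$$
with the integral taken around a small square, reduces us to box integrals of a single function $1/P(\xi)$. Here $\xi$ lists both the integration variables and the parameters.

Write $P$ as a formula in which every $\xi_j$ occurs, adding terms $0\cdot\xi_j$ if necessary. Replace the occurrences of variables by distinct new variables $z_1,\dots,z_c$, with $z_l$ replacing $\xi_{j(l)}$. Call the result $\widetilde P(z)$. As in the Cayley trick, introduce multipliers $t_0,\dots,t_c$. With one further variable $y$, put
$$f_1=1+t_0\,y\,\widetilde P(z)-\sum_j\xi_j\sum_{l:\,j(l)=j}t_l,\qquad
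f_2=\sum_{l=1}^ct_lz_l+0\cdot\Big(t_0+y+\sum_j\xi_j\Big).$$
Then $f=f_1+f_2$ is paired, and
$$f=1+\sum_{l=0}^ct_lg_l,\qquad g_0=y\widetilde P(z),\qquad g_l=z_l-\xi_{j(l)}\quad(l\ge1).$$

Fix $\xi^0$ with $P(\xi^0)\ne0$. For $\xi$ near $\xi^0$ and $g$ small, we can use $g$ as coordinates in place of $(y,z)$. Then $dy\,dz=u(g)\,dg$, where $u=1/\widetilde P(z)$ is holomorphic and $u(0)=1/P(\xi)$. For small $\epsilon>0$, consider the cycle
$$Z_\xi:\qquad |g|=\epsilon,\qquad t=(w-1)\,\bar g/\epsilon^2,\qquad |w|=\tfrac12 .$$
On this cycle $f=w$, and
$$\frac{dt\,dy\,dz}{f}=\frac{(w-1)^c\,dw}{w}\wedge u(g)\,\frac{\sum_l(-1)^l\bar g_l\bigwedge_{k\ne l}d\bar g_k\wedge dg}{|g|^{2c+2}} .$$
The Bochner–Martinelli formula gives
$$\int_{Z_\xi}\frac{dt\,dy\,dz}{f}=\pm\frac{(2\pi i)^{c+2}}{c!\,P(\xi)} .$$

For $\xi$ close to $\xi^0$, we may replace $Z_\xi$ first by $Z_{\xi^0}$ and then, by Lemma 1, by a fixed finite sum of boxes. Indeed, the homologies involved are compact, so they avoid $f=0$ for all nearby $\xi$. Subdividing the original boxes completes the proof. ∎

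## 5. Four dimensions: proof of Theorem A(c)

Let $d=4$. Use the coordinates $u,v=x_1\pm ix_2$ and $w,z=x_3\pm ix_4$, so that $Q=uv+wz$. Points are written $(u,v,w,z)$.

### Tracks

A *track* is a parametrized null line $\ell(r)=p+re$, with $p\in K^4$ and $e\in\{e_u,e_v,e_w\}$. Two tracks are *linked* if
$$Q(\ell(r)-\ell'(r'))=\kappa\,(r-r')\quad\text{for some }\kappa\in K^\times .$$

**Lemma 6.** *Any two tracks are joined by arbitrarily long chains of linked tracks.*

*Proof.* If $n\in K^4$ is null and not orthogonal to $e$, then $p+re$ and $p+n+re$ are linked. Such vectors $n$ span $K^4$ and are stable under $K^\times$. So any translation can be achieved by a chain.

To change direction, note that $re_w$ is linked to both $e_v+e_z+re_u$ and $e_u+e_z+re_v$. Going back and forth lengthens a chain. ∎

### Gates

For points $y,B,C$, put $T=Q(B)Q(y-C)-Q(C)Q(y-B)$. Direct substitution gives the following table, in which $y,B,C$ move on tracks.

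| gate | $y(r_1)$ | $B(r_2)$ | $C(r_3)$ | $T$ |
|---|---|---|---|---|
| $\times$ | $(1,0,r_1,0)$ | $(r_2,1,0,0)$ | $(0,0,r_3,1)$ | $r_3-r_1r_2$ |
| $+$ | $(1,0,r_1,0)$ | $(0,r_2,-2,\frac12)$ | $(0,r_3,2,-\frac12)$ | $r_3-r_1-r_2$ |

The next lemma is a special case of the classical leading singularity of the one-loop box.

**Lemma 7.** *For either gate, near any point $r^0$ with $T(r^0)\ne0$, the four-legged star has a discontinuity $g$ with*
$$g(0,y(r_1),B(r_2),C(r_3))=1/T(r).$$

*Proof.* Since $Q(y)=0$, the function
$$L_B(\theta)=Q(\theta y-B)=(1-\theta)Q(B)+\theta\,Q(y-B)$$
is affine in $\theta$, and so is $L_C$. The condition $T\ne0$ says that they are linearly independent. So one of them has a zero that the other does not share. For a small polygon $\gamma$ around that zero,
$$\int_\gamma\frac{d\theta}{L_BL_C}=\pm\frac{2\pi i}{T}.\tag{8}$$
Now apply Lemma 4(ii) and (4), with $a=0$, $b=y$ and $f=G(x-B)G(x-C)$. ∎

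### The graph

Let $f(s,\tau)$ be the paired formula from Lemma 5. Replace each subformula without variables by a constant leaf. Build a graph $\Gamma_0$ as follows.

1. For each inner node, take a four-legged star with an internal centre. Place one end at $0$. The other three ends, called *ports*, lie on the tracks in the table. The ports $y,B$ are the inputs, and $C$ is the output.
2. For each variable $s_j$ or $\tau_j$, take one vertex on any track, with that variable as its coordinate.
3. Pin each input port belonging to a constant leaf $c$ at $r=c$. Pin the output port of the root at $r=0$.
4. Join every other input port to the output port or variable vertex that feeds it. Use a path, called a *wire*, whose consecutive vertices lie on linked tracks. Give each wire at least $\lambda+2$ interior vertices.

Only the centres are internal in $\Gamma_0$. Call the unpinned ports, the variable vertices and the interior vertices of wires *mobile*. Every mobile vertex has valence two. For the variable vertices, this is because $f$ is paired.

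Form $\Gamma$ by attaching two legs to each mobile vertex and making it internal. Then $\Gamma$ is a $\phi^4$ graph. It is 1PI, since every edge other than a leg lies on a cycle running from the root through $f_1$ to a variable and back through $f_2$.

The graph $\Gamma$ is also sparse. Suppose a vertex set $W$ induces a subgraph with first Betti number $h$, so that $e(W)\le|W|-1+h$. If $h=0$, then (3) holds. Deleting all wires leaves a forest, so if $h\ge1$ the subgraph contains at least $h$ complete wires. Then $|W|-1\ge h(\lambda+2)-1>\lambda h$, which gives (3).

Thus $\Gamma_0$, $\Gamma$ and all the intermediate graphs converge.

### Evaluating the formula

Let $\rho_1,\dots,\rho_N$ be the track coordinates of the mobile vertices other than the variable vertices, ordered from the leaves towards the root. Put
$$\mathcal W(s,\tau,\rho)=\prod_{\text{gates}}\frac1T\prod_{\text{wire edges}}\frac1{r-r'} .$$
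By construction,
$$\mathcal W=\pm\frac1{h_{N+1}}\prod_{k=1}^N\frac1{\rho_k-h_k},$$
where $h_k$ is a polynomial in $s,\tau,\rho_1,\dots,\rho_{k-1}$. The successive substitutions $\rho_k=h_k$ turn $h_{N+1}$ into $f$.

Suppose $f(s^0,\tau_0)\ne0$, and let $\rho_k^0$ be the values these substitutions produce at $(s^0,\tau_0)$. Choose squares $E_N,E_{N-1},\dots,E_1$ around these values, in that order, and then a neighbourhood $U$ of $(s^0,\tau_0)$. By continuity we can arrange that
$$h_{N+1}\ne0\ \text{ on }U\times\prod_kE_k,\qquad h_k(U\times E_1\times\dots\times E_{k-1})\subset\operatorname{int}E_k .$$
Cauchy's formula, applied to $\rho_1,\rho_2,\dots,\rho_N$ in turn, gives
$$\int_{\partial E_1\times\dots\times\partial E_N}\mathcal W\,d\rho=\pm\frac{(2\pi i)^N}{f(s,\tau)}\qquad\text{on }U.$$
By Lemma 5 and subdivision, $\varphi$ is therefore a $\Lambda$-combination of integrals
$$\int_\sigma\mathcal W(s,\tau,\rho)\,ds\,d\rho\tag{9}$$
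over arbitrarily small boxes $\sigma$, such that no denominator of $\mathcal W$ vanishes on $\sigma\times\{\tau_0\}$.

For a sufficiently small box, each factor $1/T$ is given by a single function from Lemma 7. Each wire factor is a constant multiple of a propagator. By the product and edge rules, $\mathcal W$ is the restriction to the tracks of a function whose germs lie in $\mathcal B(\Gamma_0)$. This function is holomorphic near the product of null segments determined by $\sigma\times\{\tau_0\}$.

Apply Lemma 4(i) at each mobile vertex in turn, placing the two new legs as follows.

* If the vertex has track $\ell$ and its coordinate runs over $[\alpha,\beta]$, place the legs at $\ell(\alpha)$ and $\ell(\beta)$. By (4), $V$ acts as $(\beta-\alpha)^{-1}\int_\alpha^\beta dr$.
* If the vertex belongs to a parameter $\tau_j$, place both legs at $\ell(\tau_j)$. By (5), $V$ acts as evaluation at $r=\tau_j$.

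Hence (9) equals $\Phi(p(\tau))$, where $\Phi\in\mathcal B(\Gamma)$ and $p$ is affine over $K$. This proves (c), and (b) for $d=4$. ∎

## 6. Higher dimensions: proof of Theorem A(b)

Let $d\ge6$, so that $m\ge1$. Keep the tracks inside $\mathbb C^4\subset\mathbb C^d$, the graph $\Gamma$, and the reduction to (9). We must now deal with the Laplacian and the weight in (4), and with the exponent $\lambda$ in $G$.

We first allow extra legs and differentiation with respect to the positions of legs. Extra legs preserve sparsity, and hence convergence. The last step removes the derivatives.

**Polynomial numerators.** Let $L$ be a track or the plane $\Pi=\{(u,0,w,0)\}$. Take a $K$-point $p\in L$ and put $c=p+e_6$. Then $Q(x-c)=1$ on $L$. The functions
$$G(x-c),\qquad \frac1{2\lambda}\frac{\partial}{\partial c_\mu}G(x-c)=\frac{(x-c)_\mu}{Q(x-c)^{\lambda+1}}\tag{10}$$
restrict on $L$ to $1$ and to the coordinates of $x-c$. The one with $\mu=5$ is $x_5$ times a function equal to $1$ on $L$.

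On the hyperplane $x_5=0$ we have $\Delta^m(x_5^{2m}g)=(2m)!\,g$. So for every polynomial $N$ on $L$ over $K$, there is a polynomial $H_N$ over $K$ in the functions (10) such that
$$\Delta^m(H_Ng)=Ng\quad\text{on }L,\qquad\text{for all holomorphic }g.\tag{11}$$

Multiplying by a monomial of $H_N$ amounts to attaching legs at $x$, differentiating in their positions, and setting those positions equal to $c$. The last two operations commute with $V^\gamma$ and with the product and edge rules. We may therefore postpone them to the end.

**Gates.** Attach two more legs to the centre, at $c_0=(0,1,0,0)$ and $c_1=(1,1,0,0)$. At $x=\theta y\in\Pi$ we have
$$u=\theta,\qquad Q(x-c_0)=-\theta,\qquad Q(x-c_1)=1-\theta .$$
On $\Pi$, expand
$$u(1-u)\,Q(x-B)^mQ(x-C)^m=\sum_jM_j(r_2,r_3)\,N_j(x),$$
and put
$$F_j=H_{N_j}\,G(x-c_0)\,G(x-c_1)\,G(x-B)\,G(x-C).$$
Choose the polygon in (8) so that it does not pass through $0$ or $1$. By (4) and (11),
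$$\sum_jM_j\,V^\gamma F_j(0,y,B,C)=\frac{(-1)^\lambda}{m!}\int_\gamma\frac{d\theta}{L_BL_C}=\pm\frac{2\pi i}{m!\,T}.$$
Lemma 4(ii) applies to every term.

**Wires.** For linked tracks,
$$\frac1{r-r'}=\kappa^\lambda(r-r')^m\,G(\ell(r)-\ell'(r')).$$
Thus, on a small box, $\mathcal W$ is a finite sum of terms, each a monomial in the track coordinates times a derivative of a discontinuity. The graph involved is $\Gamma_0$ with extra legs, and only the positions of the extra legs are differentiated.

**Mobile vertices.** Fix one such term and one mobile vertex, with track $\ell$. Let $N(r)$ be the corresponding factor of the monomial. For the function $g$ to be integrated, (4) and (11) give
$$(\beta-\alpha)^{2m+1}\,V(H_Ng)(\ell(\alpha),\ell(\beta))=\frac1{m!}\int_\alpha^\beta(r-\alpha)^m(\beta-r)^mN(r)\,g(\ell(r))\,dr .$$
Apply $\partial_\alpha^m\partial_\beta^m$. The right side becomes $(-1)^mm!\int_\alpha^\beta Ng\,dr$. For $\alpha,\beta\in K$, the left side becomes a $K$-combination of derivatives of $V(H_Ng)$ in the two leg positions. At a parameter vertex, (5) and (11) directly give a nonzero rational multiple of $N(\tau_j)g(\ell(\tau_j))$.

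By Lemma 4(i), the integral (9) is therefore a finite sum of terms $(\partial^I\Phi)(p(\tau))$. Here $p$ is affine over $K$, and $\Phi$ is a discontinuity of a sparse graph with univalent external vertices and internal valences at least four.

**Removing the derivatives.** Consider the non-unital $K$-algebra generated by the germs $G(\xi-c)$ at $\xi=0$, for $c\in K^d$ with $Q(c)\ne0$. Its image in the finite-dimensional algebra $K[\xi]/(\xi)^{2m+1}$ contains a unit, and hence contains $1$. The linear parts of the generators span all linear forms. So the image is the whole algebra.

Choose an element $H$ with $H\equiv\xi_\mu Q(\xi)^{m-1}$ modulo $(\xi)^{2m+1}$. For any external vertex $x$,
$$\Delta_\xi^m\big(H(\xi)\,\Phi(x+\xi,q)\big)\big|_{\xi=0}=\frac{\Delta^m(Q^m)}{d}\,\partial_{x_\mu}\Phi(x,q),$$
and $\Delta^m(Q^m)$ is a positive integer. The edge rule, Lemma 4(i) and (5) now give an identity
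$$\partial_{x_\mu}\Phi(x,q)=\sum_j\Phi_j(x,\,x,\,x+c_{j,1},\dots,x+c_{j,n_j},\,q),\qquad c_{j,l}\in K^d .$$
The graph of $\Phi_j$ is obtained by making $x$ internal and attaching at least three legs to it. It is again sparse, with univalent external vertices and internal valences at least four.

Differentiating this identity and using induction on the order removes all derivatives. This completes the proof of Theorem A. ∎

## 7. Monodromy: proof of Corollary C

For a period germ $\Phi$, let $\operatorname{Mon}(\Phi)$ be its monodromy group, acting on the finite-dimensional span of its branches (Lemma 3). If $\Phi\in\mathcal B(\Gamma)$, then $\operatorname{Mon}(\Phi)$ is a quotient of $\operatorname{Mon}(I_\Gamma)$. The monodromy group of a sum is a subquotient of the product of the groups of the summands. Pullback by an affine surjection does not change the group.

By Theorem A(b), it remains to show that restriction to a hyperplane gives a subquotient. The hyperplane may lie in the singular locus of other branches.

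Take coordinates $(w,z)$ in which the hyperplane is $w=0$. The singular locus lies in $\{w\,h(w,z)=0\}$ for some polynomial $h$ with $h(0,z)\not\equiv0$. Move the base point slightly so that $h(0,z)\ne0$, and follow any path in the hyperplane on which $h(0,z)\neq0$.

Along this path, $\Phi$ continues as a Laurent series in $w$ on a small punctured disc. The negative coefficients vanish initially, and hence everywhere. So $\Phi$ continues holomorphically along the path itself.

Let $W$ be the span of the germs obtained along such loops. Pushing a loop to a small constant $w\neq0$ shows that it acts on $W$ as an element of $\operatorname{Mon}(\Phi)$. Restriction to $w=0$ maps $W$ equivariantly onto the span of the branches of $\Phi|_{w=0}$. This proves the first assertion.

For the second, take the period germ at $\tau=0$
$$\frac1{(2\pi i)^2}\int_{|x|=|y|=1}\frac{dx\,dy}{xy-\tau(1+x)^2(1+y)^2/16}={}_2F_1\!\left(\tfrac12,\tfrac12;1;\tau\right).$$
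Its monodromy group is that of the Legendre family, which is free of rank two. So some $\operatorname{Mon}(I_{\Gamma_j})$ is not virtually solvable. Period functions of variations of mixed Tate Hodge structure have virtually unipotent monodromy, so this $I_{\Gamma_j}$ is not one of them. ∎
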